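# Homotopy limits of dg-categories in terms of strict comodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkhipov and Ørsted (2018) describe homotopy descent along a groupoid in affine dg-schemes by formal, homotopy-counital $\mathrm A_\infty$-comodules. We ask when ordinary dg-comodules suffice. For actions of a dg-group with finitely generated cohomology, they always do in characteristic zero, and we find the exact condition on the group in characteristic $p$. The proof uses a nilpotence criterion that applies to any groupoid. We also show that the answer can be negative for a groupoid of finite type in characteristic zero.

## 1 Introduction

Suppose that a dg-Hopf algebra $\mathscr H$ coacts on a dg-algebra $A$. There are two ways to define equivariant dg-modules. One can take modules with a strictly coassociative coaction and invert the weak equivalences. One can also take the homotopy limit of the categories of dg-modules over $\mathscr H^{\otimes n}\otimes A$. For ordinary modules over ordinary algebras, the corresponding constructions agree by classical descent theory. A dg-example to keep in mind is $\mathscr H=\Omega_G$ and $A=\Omega_X$, the algebras of differential forms with zero differential, where an algebraic group $G$ acts on a smooth affine scheme $X$ (Arkhipov and Ørsted 2018, 2020).

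More generally, let $X_1\rightrightarrows X_0$ be a groupoid in affine dg-schemes over a field $k$, and let $A$ and $C$ be the functions on $X_0$ and $X_1$. The main theorem of Arkhipov and Ørsted (2018) states that
$$
\operatorname{holim}_\Delta \mathbf{QCoh}(X_\bullet)\;\cong\; C\text{-comod}_\infty^{\mathrm{hcu,\,formal}}(A).
$$
An object on the right has coactions $M\to C^{\otimes s}\otimes_A M$ for all $s$, and "formal" means that infinitely many of them may be non-zero on the same element. Strict dg-comodules are a special case, so there is a functor
$$
\Psi\colon C\text{-dgcomod}[W^{-1}]\longrightarrow \operatorname{holim}_\Delta \mathbf{QCoh}(X_\bullet).
$$
We treat two versions of it at once.

- In the *homotopy version*, which is that of Arkhipov and Ørsted, $\mathbf{QCoh}$ consists of all dg-modules, and $W$ consists of the maps that are homotopy equivalences over $A$.
- In the *derived version*, $\mathbf{QCoh}$ is the derived category, $W$ consists of the quasi-isomorphisms, and we assume that $C$ is K-flat over $A$.

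If $\Psi$ is an equivalence, the homotopy limit is a dg-quotient of the category of strict comodules. The words "formal", "homotopy-counital" and "$\mathrm A_\infty$" then all disappear from its description. Our aim is to decide when this happens.

Call an object of the homotopy limit *nilpotent* if it is built from cofree comodules by finitely many cones and retracts. Our main result is

**4.3.1. Theorem.** *Let $G=\operatorname{Spec}\mathscr H$ be an affine dg-group, with $\mathscr H$ of countable dimension over $k$. The following are equivalent:*

1. *For every action of $G$ on an affine dg-scheme, $\Psi$ is an equivalence in both versions.*
2. *For the action on a point, $\Psi$ is essentially surjective.*
3. *For the action on a point, $\Psi$ is full.*
4. *For the action on a point, the homotopy limit has a non-zero compact object.*
5. *Some finite-dimensional dg-comodule over $\mathscr H$ is nilpotent and not acyclic.*

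*If the algebra $\mathrm H^*(\mathscr H)$ is finitely generated, they are also equivalent to:*

6. *Either $k$ has characteristic zero, or $\mathrm H^*(\mathscr H)$ is bounded and $\operatorname{Spec}\mathrm H^0(\mathscr H)$ contains no copy of $\mathbb G_a$ over $\bar k$.*

In particular, in characteristic zero, strict comodules compute the homotopy limit for every action of $\Omega_G$.

For an arbitrary groupoid, we prove that $\Psi$ is an equivalence as soon as some strict map $P\to A$ hitting $1$ factors through a nilpotent object. This condition is also necessary for a class of groupoids that includes the actions above (Theorem 4.1.1). It holds in the derived version for flat groupoids of finite type in characteristic zero (Proposition 4.1.3).

One might hope that it holds for all groupoids of finite type in characteristic zero. It does not: Theorem 4.2.1 gives a dg-group scheme over the affine line with a formal $\mathrm A_\infty$-comodule of rank one that cannot be strictified. For general non-flat groupoids, and for an individual action in characteristic $p$, we do not have a geometric form of the criterion.

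The closest earlier work concerns classical stacks and the derived version. Neeman (2011) found the failure for $\mathbb G_a$ in characteristic $p$. For an ordinary affine group of finite type, Hall and Rydh (2015) and Hall, Neeman and Rydh (2019) showed that $\Psi$ is an equivalence for the point exactly under condition 6. Hall (2022) proved the equivalence for quasi-compact stacks with affine diagonal and finite cohomological dimension. These proofs use the t-structure, for which the forgetful functor need not be exact once $\mathscr H$ has cohomology in negative degrees.

In the dg-setting, Péroux (2020) strictifies connective comodules over simply connected coalgebras, and reports an unbounded result for perfect coalgebras from his thesis. Strict models for ordinary reductive groups acting on dg-schemes are used by Benini, Fernández and Schenkel (2024). A general theory of $\mathrm A_\infty$-comodules is due to Anno, Arkhipov and Logvinenko (2023).

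We borrow the notion of nilpotence from Mathew (2016). The device that produces strict nilpotent comodules is Jeff Smith's construction from the proof of the periodicity theorem (Ravenel 1992, Appendix C).

Chapter 2 sets up homotopy descent and nilpotence. Chapter 3 contains the facts we need about Hopf algebras. The main results are proved in Chapter 4.

## 2 Homotopy descent and nilpotence

### 2.1 The homotopy limit

All dg-algebras are graded commutative and non-positively graded. Fix a groupoid as above, and write $A^n$ for the functions on $X_n$.

A *comodule* is a strict, counital dg-comodule over $C$, or equivalently a dg-$A$-module with a strict descent datum. Comodules have a tensor product over $A$. We call a comodule *finite* if it is finitely generated and projective as a graded $A$-module. Finite comodules have duals. They are K-projective because $A$ is non-positively graded.

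Let $\mathsf M(B)$ be the dg-category of all dg-$B$-modules in the homotopy version, and of the K-projective ones in the derived version. Put $\widehat{\mathcal C}=\operatorname{holim}_\Delta\mathsf M(A^\bullet)$. By Arkhipov and Ørsted (2018, Proposition 4.0.2 and Theorem 4.1.1), its morphism complexes have the form
$$
\prod_{s\ge0}\operatorname{Hom}_A(M,\,C^{\otimes s}\otimes_A N)[-s].\tag{2.1.1}
$$
Let $F^n$ be the subcomplex where $s\ge n$. Composition maps $F^m\otimes F^n$ to $F^{m+n}$.

We pass freely to dg-nerves, which preserve homotopy limits (Lurie 2017, Proposition 1.3.1.20). Equations between morphisms of $\widehat{\mathcal C}$ are meant in the homotopy category. We use the following standard facts.

- The $\infty$-category $\widehat{\mathcal C}$ is stable, cocomplete and symmetric monoidal, with unit $\mathbf 1$. The forgetful functor $U\colon\widehat{\mathcal C}\to\mathsf M(A)$ is conservative and symmetric monoidal. It preserves colimits and detects dualizability.
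- By base change and the dual of Lurie (2017, Theorem 4.7.5.2), $U$ is comonadic. Its right adjoint $R$ takes $V$ to the cofree comodule $C\otimes_AV$, and $RV\otimes M\cong R(V\otimes UM)$.
- The functor $\Psi$ preserves direct sums. It takes exact sequences that split as graded $A$-modules to triangles. It preserves tensor products, provided in the derived version that one factor is K-flat.

We often omit $\Psi$ from the notation. The first lemma is where the word "formal" enters.

**2.1.2. Lemma.** *A composite of $n$ morphisms annihilated by $U$ has a representative in $F^n$. If $c_n\colon L\to M_n$ is such a composite for each $n\ge1$, then there is a morphism $c\colon L\to\bigoplus_nM_n$ with components $c_n$ and with $Uc=0$.*

*Proof.* If $U\alpha=0$, the component of $\alpha$ with $s=0$ is null-homotopic. Subtracting a coboundary moves $\alpha$ into $F^1$, which gives the first claim. Choose representatives $c_n\in F^n$. Their sum is finite in each factor of (2.1.1), so it defines a closed morphism $c\in F^1$. □

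### 2.2 Nilpotent objects

Let $\beta\colon I\to\mathbf 1$ be the fibre of the unit map $\mathbf 1\to RA$. The counit of $C$ shows that $U\beta=0$. We write $I^n$ and $\beta^n$ for tensor powers, and $T_n$ for the cone of $\beta^n$. The objects $T_n\otimes M$ are the partial totalizations of the cobar resolution of $M$ (Mathew, Naumann and Noel 2017, Proposition 2.14). By comonadicity,
$$
M\cong\lim_nT_n\otimes M.
$$

The nilpotent objects form the thick subcategory generated by the $RV$. It is a tensor ideal and contains each $T_n$. We record three properties.

(a) *An object $M$ is nilpotent if and only if $M\otimes\beta^n=0$ for some $n$.* The condition is thick and holds for $RV$. Conversely, it makes $M$ a retract of $M\otimes T_n$.

(b) *A morphism $g\colon Y\to\mathbf 1$ factors through a nilpotent object if and only if $g\otimes\beta^n=0$ for some $n$.* One direction follows from (a). In the other, $g$ factors through $Y\otimes T_n$.

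(c) *If $L$ is a finite comodule and $N$ is nilpotent, the mapping spectrum $\operatorname{Map}(L,-\otimes N)$ preserves colimits.* For $N=RV$, this functor is $\operatorname{Map}(UL,U(-)\otimes V)$.

Let $\mathcal K$ be the dg-nerve of the category of comodules, before any localization.

**2.2.1. Lemma.** *The functor $\Psi\colon\mathcal K\to\widehat{\mathcal C}$ has a right adjoint $\Phi$. The counit $\epsilon_M\colon\Psi\Phi M\to M$ is invertible when $M$ is nilpotent. If it is invertible for all $M$, then $\Psi$ induces an equivalence $\mathcal K[W^{-1}]\cong\widehat{\mathcal C}$.*

*Proof.* Comodules are the coalgebras for a cocontinuous comonad on dg-modules, so they form a locally presentable category. In particular they have products, and hence the stable $\infty$-category $\mathcal K$ is complete.

The functor $\operatorname{Map}(\Psi-,RV)$ is represented by $C\otimes_AV$, where in the derived version we choose $V$ to be K-injective. Every $M$ is a totalization of objects $RV$, so $\operatorname{Map}(\Psi-,M)$ is representable as well.

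The counit is invertible on each $RV$, and hence on the thick subcategory that they generate. If it is always invertible, $\Psi$ is the localization at the maps that it inverts. These are the maps in $W$, because $U$ is conservative. □

### 2.3 Groupoids of Adams type

Adapting the terminology of Hovey (2004), we say that the groupoid has *Adams type* if the comodule $C$ is the union of a sequence of subcomodules $1\in V_1\subset V_2\subset\cdots$ such that all $V_j$ and $V_{j+1}/V_j$ are finite. This holds for every action of a dg-group with $\mathscr H$ of countable dimension. Indeed, $C\cong A\otimes\mathscr H$, and $\mathscr H$ is the union of its finite-dimensional subcomodules.

Assume this condition in the present section. Put $P_j=V_j^\vee$, and let $\pi_j\colon P_j\to A$ be dual to the inclusion $A\to V_j$. The counit of $C$ restricts to a cocycle $\varepsilon\in P_j$ with $\pi_j(\varepsilon)=1$.

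Let $\beta_j\colon I_j\to\mathbf 1$ be the fibre of $\mathbf 1\to V_j$, and let $\gamma_j\colon\mathbf 1\to I_j^\vee$ be its dual. Both are annihilated by $U$, and $I^n=\operatorname{colim}_jI_j^n$. By duality, a morphism $\pi\colon P\to\mathbf 1$ satisfies $\gamma_j^n\circ\pi=0$ if and only if $\pi\otimes\beta_j^n=0$.

**2.3.1. Lemma.** *For a comodule $N$, evaluation at $\varepsilon$ identifies the union of the complexes of strict maps $\operatorname{Hom}_C(P_j,N)$ with $N$.*

*Proof.* The comodule $C\otimes N$ is cofree on $N$, so $\operatorname{Hom}_C(A,C\otimes N)=N$. It is also the union of the subcomodules $V_j\otimes N$, which are graded direct summands over $A$. Finally, $\operatorname{Hom}_C(A,V_j\otimes N)=\operatorname{Hom}_C(P_j,N)$. □

The next lemma is a variant of the vanishing of composites of phantom maps (Christensen and Strickland 1998).

**2.3.2. Lemma.** *Let $g$ be a morphism between dualizable objects such that $g\otimes\beta_j^n=0$ for all $j$. Then $g^{\otimes3}\otimes\beta^{3n}=0$.*

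*Proof.* By duality, $g$ corresponds to a morphism $\iota\colon\mathbf 1\to V$. The morphism $\phi=\iota\circ\beta^n\colon I^n\to V$ vanishes on every $I_j^n$, and we must show that $\phi^{\otimes3}=0$.

Let $L$ be a finite comodule. If $N$ is nilpotent, (c) shows that $\phi\otimes N$ induces zero on $\operatorname{Hom}(L,-)$. For any $Y$ there is a natural exact sequence
$$
0\to{\lim_s}^1\operatorname{Hom}(L[1],T_s\otimes Y)\to\operatorname{Hom}(L,Y)\to\lim_s\operatorname{Hom}(L,T_s\otimes Y)\to0 .
$$
For any $M$, the morphism $\phi\otimes M$ induces zero on both outer terms. Hence $\phi^{\otimes2}\otimes M$, being a composite of two such morphisms, induces zero on $\operatorname{Hom}(L,-)$.

Now $I^{2n}\otimes\phi\colon I^{3n}\to I^{2n}\otimes V$ vanishes on each $I_j^{3n}$. By the telescope triangle, it factors through $\bigoplus_jI_j^{3n}[1]$. This is a sum of finite comodules, so the composite with $\phi^{\otimes2}\otimes V$ is zero. □

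## 3 Comodules over Hopf algebras

In this chapter, $A=k$ and $C=\mathscr H$ is a dg-Hopf algebra of countable dimension. The two versions of $\widehat{\mathcal C}$ then coincide. The cohomology of an object of $\widehat{\mathcal C}$ is a graded comodule over the Hopf algebra $\Gamma=\mathrm H^*(\mathscr H)$.

### 3.1 Smith's idempotents

The symmetric group $\Sigma_N$ acts on tensor powers with Koszul signs. The following lemma is due to Jeff Smith (Ravenel 1992, Appendix C). We include the short proof.

**3.1.1. Lemma.** *Let $W$ be a finite-dimensional graded vector space with $W^0\ne0$. There are $N\ge1$ and an idempotent $e\in k[\Sigma_N]$ such that $eW^{\otimes N}\ne0$, while $e(\ker\pi)^{\otimes N}=0$ for every non-zero map $\pi\colon W\to k$ of degree zero.*

*Proof.* Put $q=p-1$ in characteristic $p$, and $q=1$ in characteristic zero. Let $a$ and $b$ be the even and odd dimensions of $W$, and put $m=a+\lfloor b/q\rfloor$. Consider the partition $\lambda=(qm,q(m-1),\dots,q)$, and let $N$ be its size.

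In characteristic $p$, the hook in row $i$ and column $qc-r$, where $0\le r<q$, has length $p(m+1-i-c)+r+1$. This is prime to $p$. The Young symmetrizer divided by the product of the hook lengths is therefore an idempotent $e$ defined over $\mathbb Z_{(p)}$, and its rank on a tensor power is the same as in characteristic zero.

By the hook theorem (Berele and Regev 1987), $e$ is non-zero on the $N$th power of a space of dimension $(a'|b')$ if and only if $\lambda_{a'+1}\le b'$. This inequality says that $m\le a'+\lfloor b'/q\rfloor$. It holds for $(a|b)$ and fails for $(a-1|b)$. □

Let $P$ be a finite comodule with $\mathrm H^0(P)\neq0$. We take $e$ and $N$ for $W=\mathrm H^*(P)$ and put $S(P)=eP^{\otimes N}$. This is a strict finite comodule with cohomology $eW^{\otimes N}\ne0$.

**3.1.2. Lemma.** *Let $\pi\colon P\to\mathbf 1$ and $b\colon Y\to\mathbf 1$ be morphisms of $\widehat{\mathcal C}$ with $U\pi\ne0$ and $\pi\otimes b=0$. Then $S(P)\otimes b^{\otimes N}=0$.*

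*Proof.* Let $f\colon P'\to P$ be the fibre of $\pi$. The image of $e$ on $P'^{\otimes N}$ has no cohomology by Lemma 3.1.1, so $e\circ f^{\otimes N}=f^{\otimes N}\circ e=0$. Since $\pi\circ(P\otimes b)=0$, the morphism $P\otimes b$ factors through $f$. Thus $e\circ(P^{\otimes N}\otimes b^{\otimes N})=0$. □

Note that $\pi$ need not be strict here, whereas $S(P)$ always is.

### 3.2 Injective dimension

Suppose that $\Gamma$ is finitely generated. Let $K$ be the reduced subgroup of $\operatorname{Spec}(\Gamma\otimes\bar k)$. It is a linear algebraic group, and the grading gives an action of $\mathbb G_m$ on it.

Condition 6 says that either $k$ has characteristic zero or $K^\circ$ is a torus. Indeed, if $\Gamma$ is bounded, its elements of negative degree are nilpotent, so $K$ is the reduced subgroup of $\operatorname{Spec}(\Gamma^0\otimes\bar k)$. It contains no $\mathbb G_a$ exactly when $K^\circ$ is a torus. Conversely, if $K^\circ$ is a torus, the ring of each component of $K$ is a non-positively graded domain spanned by units. It is then concentrated in degree zero, so $\Gamma$ is bounded.

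**3.2.1. Proposition.** *Suppose that $\Gamma$ is finitely generated.*

*(i) If condition 6 holds, there is a non-zero, finite-dimensional graded $\Gamma$-comodule of finite injective dimension.*

*(ii) If it fails, then $\operatorname{Ext}^*_\Gamma(J,W)=0$ whenever $J$ is cofree and $W$ is finite-dimensional.*

Part (ii) is an analogue of the vanishing of maps from Eilenberg–Mac Lane spectra to finite spectra (Margolis 1974).

*Proof.* We may assume that $k=\bar k$. For (i), descend the comodule to a finite extension and restrict scalars. For (ii), the cobar complex over $k$ is a direct summand of the one over $\bar k$.

Let $\mathfrak n\subset\Gamma$ be the nilradical, which is a nilpotent Hopf ideal. Each $\mathfrak n^j/\mathfrak n^{j+1}$ is a finitely generated Hopf module over $k[K]$, and hence a cofree comodule of finite rank. As a $k[K]$-comodule on either side, $\Gamma$ is therefore a finite sum of shifts of $k[K]$. It follows that restriction to $K$ preserves cofree comodules. Its right adjoint $\operatorname{ind}$ is exact and faithful and preserves finite dimension.

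Graded $k[K]$-comodules are representations of $\tilde K=K\rtimes\mathbb G_m$. Put $F=\operatorname{ind}k[K/K^\circ]$. This is non-zero and finite-dimensional, and
$$
\operatorname{Ext}^s_\Gamma(M,F)=\operatorname{Ext}^s_{\tilde K^\circ}(M,k).
$$
Under condition 6, the group $\tilde K^\circ$ has finite cohomological dimension. This proves (i).

Now let $k$ have characteristic $p$, and suppose that $K^\circ$ is not a torus. We first claim that $\operatorname{Ext}^*_{\mathbb G_a}(k[t],V)=0$ for every trivial representation $V$.

As a coalgebra, $k[t]=\bigotimes_{i\ge0}D_i$, where $D_i$ is spanned by the $t^{ap^i}$ with $0\le a<p$. Put $W_r=D_0\otimes\dots\otimes D_{r-1}$. By the Künneth formula, the restriction map $\operatorname{Ext}^*(W_{r+1},V)\to\operatorname{Ext}^*(W_r,V)$ has the tensor factor
$$
\operatorname{Ext}^*_{D_r}(D_r,k)\to\operatorname{Ext}^*_{D_r}(k,k).
$$
This factor is zero, since $D_r$ is free of rank one over its dual algebra $k[u]/(u^p)$ and $k$ is its socle. As $k[t]=\bigcup W_r$, the Milnor sequence proves the claim.

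A Borel subgroup $B\subset\tilde K^\circ$ is not a torus, so it has a normal subgroup $Z\cong\mathbb G_a$ (Springer 1998, Lemma 6.3.4). A cofree $\Gamma$-comodule $J$ is injective over $\tilde K$. It has finite injective dimension over $Z$, because derived induction from $Z$ to $\tilde K$ is sheaf cohomology on the variety $\tilde K/Z$ (Jantzen 2003, I.4.10 and I.5.12). So $J$ has a finite resolution over $Z$ by sums of copies of $k[t]$, and $\operatorname{Ext}_Z^*(J,V)=0$ for trivial $V$.

An injective resolution of $k$ over $B/Z$ can be chosen to consist of modules $\operatorname{Ind}_Z^BV$ with $V$ trivial. Hence $\operatorname{Ext}^*_B(J,k)=0$. Kempf's vanishing theorem gives $\mathrm R\operatorname{Ind}_B^{\tilde K^\circ}k=k$, and so $\operatorname{Ext}^*_\Gamma(J,F)=0$ for all cofree $J$. For finite-dimensional $W$, we get
$$
\operatorname{Ext}^*_\Gamma(J\otimes F^\vee,W)=\operatorname{Ext}^*_\Gamma(J\otimes W^\vee,F)=0 .
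$$
Since $J\otimes F^\vee$ is a non-empty sum of shifts of $J$, this proves (ii). □

**3.2.2. Corollary.** *If $\Gamma$ is finitely generated, conditions 5 and 6 are equivalent.*

*Proof.* The filtration on (2.1.1) is complete. The first page of its spectral sequence is a cobar complex, and the second is $\operatorname{Ext}^s_\Gamma(\mathrm H^*M,\mathrm H^*N)$. Suppose that these groups vanish for all $s\ge n$. A cocycle in $F^s$ with $s\geq n$ can then be moved into $F^{s+1}$ by subtracting the coboundary of an element of $F^{s-1}$. These corrections converge, so every cocycle in $F^n$ is a coboundary.

Suppose that condition 6 fails, and let $S$ be a finite comodule. By Proposition 3.2.1(ii) and the case $n=0$, there are no non-zero morphisms from any $RV$ to $S$. The same then holds for every nilpotent object in place of $RV$. So $S$ is nilpotent only if it is acyclic.

Suppose that condition 6 holds. Take $F$ as in Proposition 3.2.1(i), and put $E=F\otimes F^\vee$. Comodules of finite injective dimension form a tensor ideal, so it contains $E\cong E^\vee$.

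The unit $k\to\Gamma$ extends along the inclusion $k\to E$. The extension $E\to\Gamma$ factors through some $\mathrm H^*(V_j)$. Dualizing, we obtain a non-zero composite
$$
\pi\colon W=\mathrm H^*(P_j)\to E^\vee\to k .
$$
The fibre product $\tilde W=W\times_kE^\vee$ contains $W$ as a direct summand, and it is an extension of $E^\vee$ by $\ker\pi$.

Thus $eW^{\otimes N}$ is a summand of $e\tilde W^{\otimes N}$. The latter has a finite filtration with associated graded $e(\ker\pi\oplus E^\vee)^{\otimes N}$. By Lemma 3.1.1, $e(\ker\pi)^{\otimes N}=0$. What remains is a summand of a sum of tensor products that each contain a factor $E^\vee$.

So the cohomology of $S=S(P_j)$ has finite injective dimension, say $d$. The morphism $S\otimes\beta^{d+1}$ lies in $F^{d+1}$ by Lemma 2.1.2, and it is zero by the first paragraph. Hence $S$ is nilpotent. □

## 4 Strictification of homotopy limits

### 4.1 A criterion for arbitrary groupoids

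**4.1.1. Theorem.** *Let $X_1\rightrightarrows X_0$ be a groupoid in affine dg-schemes. In either version, consider the condition*

> (N) *There is a map of comodules $\pi\colon P\to A$, with $P$ K-flat in the derived version, such that $1$ lies in the image of $\mathrm H^0(\pi)$ and $\pi$ factors through a nilpotent object of $\widehat{\mathcal C}$.*

*If* (N) *holds, then $\Psi$ is an equivalence. Conversely, if the groupoid has Adams type and $\Psi$ is full, then* (N) *holds with $P$ finite.*

*Proof.* Write $\pi$ as $P\xrightarrow{a}N\xrightarrow{b}\mathbf 1$ with $N$ nilpotent, and let $M\in\widehat{\mathcal C}$. Let $\mu\colon P\otimes\Phi M\to\Phi(N\otimes M)$ be adjoint to $a\otimes\epsilon_M$. We obtain a commutative diagram
$$
\begin{array}{ccccc}
P\otimes\Psi\Phi M&\xrightarrow{\ \Psi\mu\ }&\Psi\Phi(N\otimes M)&\xrightarrow{\Psi\Phi(b\otimes M)}&\Psi\Phi M\\
\big\downarrow{\scriptstyle P\otimes\epsilon_M}&&\big\downarrow{\scriptstyle\epsilon_{N\otimes M}}&&\big\downarrow{\scriptstyle\epsilon_M}\\
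P\otimes M&\xrightarrow{a\otimes M}&N\otimes M&\xrightarrow{\ b\otimes M\ }&M.
\end{array}
$$
Both horizontal composites are $\pi\otimes\mathrm{id}$. For the upper one, note that $\Phi(b\otimes M)\circ\mu$ and the strict map $\pi\otimes\Phi M$ are both adjoint to $\pi\otimes\epsilon_M$.

Apply $U$ and precompose with a section of $U\pi$. This exhibits $U\epsilon_M$ as a retract of $U\epsilon_{N\otimes M}$, which is invertible because $N\otimes M$ is nilpotent. So $\epsilon_M$ is invertible, and Lemma 2.2.1 applies.

For the converse, we claim that there is an $n$ with $\pi_n\otimes\beta_j^n=0$ for all $j$. If not, choose $j(n)$ for each $n$ such that $c_n=\gamma_{j(n)}^n$ satisfies $c_n\pi_n\neq0$. Lemma 2.1.2 assembles the $c_n$ into a morphism $c\colon\mathbf 1\to M$ with $Uc=0$. Here $M$ is a direct sum of finite comodules, so it is strict.

By fullness, $c=w^{-1}c'$ for strict maps $c'\colon A\to M'$ and $w\colon M\to M'$ with $w\in W$. The element $c'(1)=c'\pi_n(\varepsilon)$ is a coboundary. By Lemma 2.3.1, $c'\pi_n$ is null-homotopic for large $n$. Then $c\pi_n=0$, and in particular $c_n\pi_n=0$. This contradiction proves the claim.

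By Lemma 2.3.2 and (b), the map $\pi_n^{\otimes3}$ satisfies (N). □

**4.1.2. Remark.** The converse needs some hypothesis. For the descent groupoid of a faithfully flat ring map, $\Psi$ is an equivalence in the derived version. In that case $\pi$ splits, so (N) says that $\beta^n=0$ for some $n$, which is descendability in the sense of Mathew (2016). There are uncountable examples where this fails (Zelich 2024; Aoki 2024).

The next result covers derived Artin stacks with affine diagonal. Its proof adapts the method of Hall (2022).

**4.1.3. Proposition.** *Let $k$ have characteristic zero, and let $C$ be K-flat over $A$. Suppose that $\mathrm H^0(A)$ is Noetherian, that $\mathrm H^0(C)$ is flat and of finite type over it, and that $\mathrm H^*(C)=\mathrm H^0(C)\otimes_{\mathrm H^0(A)}\mathrm H^*(A)$. Then $\Psi$ is an equivalence in the derived version.*

*Proof.* The quotient $Y$ of the classical truncation of the groupoid is a Noetherian algebraic stack with affine diagonal. It has finite cohomological dimension $d$ (Hall and Rydh 2015, Theorem C).

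Let $F$ be a flat, countably generated quasi-coherent sheaf on $Y$, and write it as the union of a sequence of coherent subsheaves $F_j$. By Lazard's theorem, over the affine cover each $F_j$ maps to some $F_{j'}$ through a finite free module. So for quasi-coherent $E$, the higher Ext groups from $F_j$ to $E$ form pro-zero systems on every term of the nerve. Totalizing gives
$$
\operatorname{RHom}_Y(F,E)=\operatorname{Rlim}_j\mathrm R\Gamma\bigl(Y,\mathcal Hom(F_j,E)\bigr),
$$
which vanishes in degrees above $d+1$.

By flatness, $\mathbf 1$ is the limit of its termwise Postnikov tower. The layers are $E_r[r]$ with $E_r$ quasi-coherent on $Y$ and $r\ge0$. The object $I^n[n]$ is flat, and its restriction to $Y$ is a sheaf $F$ as above. Hence
$$
\operatorname{Hom}(I^n[s],E_r[r])=\operatorname{Ext}_Y^{n+r-s}(F,E_r)=0
$$
for $n\ge d+3$ and $s\le1$. The Milnor sequence gives $\beta^n=0$, so (N) holds with $P=A$. □

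### 4.2 A counterexample in characteristic zero

**4.2.1. Theorem.** *Let $k$ have characteristic zero, and put $A=k[z]$. Let $C=A[x,\xi]$ be the dg-Hopf algebra over $A$ with primitive generators of degrees $|x|=0$ and $|\xi|=-1$, and with $d\xi=zx$. There is a formal $\mathrm A_\infty$-comodule $L$ with underlying module $A$ that is not in the essential image of $\Psi$, in either version.*

*Proof.* We first find a property of all strict comodules. The groupoid has Adams type, with $V_j$ spanned by the monomials of length at most $j$ in $x$ and $\xi$. Each $V_j/V_{j-1}$ is the cone of $z$ on the trivial comodule $A$. So $z^j$ annihilates $V_j/A$ in $\widehat{\mathcal C}$, and it also annihilates the dual of $V_j/A$, which is the fibre of $\pi_j$.

Let $m$ be a cocycle of degree zero in a comodule $N$. By Lemma 2.3.1, $m=g(\varepsilon)$ for some $g\colon P_j\to N$. Then $z^jg$ factors through $\pi_j$ in $\widehat{\mathcal C}$. Hence there is a morphism $v\colon\mathbf 1\to N$ such that $Uv$ takes $1$ to the class of $z^jm$.

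It is therefore enough to construct $L$ with $UL=A$ such that $Uv=0$ for every $v\colon\mathbf 1\to L$.

The endomorphism algebra $\Omega=\prod_sC^{\otimes s}[-s]$ of $\mathbf 1$ is the completed tensor algebra on $C[-1]$ over $A$. Its differential is $D=\delta+z\kappa$, where $\delta$ is the cobar differential and $\kappa$ is induced by $x\,\partial/\partial\xi$. Let $\bar y$ and $\bar f$ be the generators given by $x$ and $\pm\xi$, with the sign chosen so that $D\bar f=z\bar y$. They have degrees $1$ and $0$.

Let $\Omega(a,b)$ be the $k$-span of the tensors of monomials with $a$ letters $x$ and $b$ letters $\xi$ in total. In characteristic zero, the cobar cohomology of $k[x]\otimes\Lambda[\xi]$ is $\Lambda[y]\otimes k[f]$. So $\Omega(a,b)$ is $\delta$-acyclic for $a\ge2$. Let $Z_w$ be the kernel of $\kappa$ on $\Omega(w,w)$. The Koszul complex
$$
0\to Z_w\to\Omega(w,w)\xrightarrow{\kappa}\Omega(w+1,w-1)\xrightarrow{\kappa}\cdots\to\Omega(2w,0)\to0
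$$
is exact for $w\geq1$. Hence $Z_w$ is $\delta$-acyclic for $w\ge2$.

The element $\theta^{(1)}=\bar f\bar y+\bar y\bar f$ is a cocycle in $Z_1$. Since $Z_iZ_j\subset Z_{i+j}$, we can inductively choose $\theta^{(w)}\in Z_w$ of degree one with
$$
\delta\theta^{(w)}=-\sum_{i+j=w}\theta^{(i)}\theta^{(j)},
$$
the right-hand side being closed by the earlier equations. The element $\theta^{(w)}$ lies in the factor $s=w+1$. So $\theta=\sum_w\theta^{(w)}$ converges, and $D\theta+\theta^2=0$. Twisting $\mathbf 1$ by $\theta$ gives an object $L$ with $UL=A$. Morphisms $\mathbf 1\to L$ are represented by the elements $v\in\Omega^0$ with $Dv+\theta v=0$.

Give $A[[f]]\otimes\Lambda[y]$ the differential $df=zy$. The Chevalley–Eilenberg projection
$$
\rho\colon\Omega\to A[[f]]\otimes\Lambda[y]
$$
sends $\bar f$ to $f$, $\bar y$ to $y$, and all other monomial generators to zero. It is a continuous map of dg-algebras, and $\rho(\theta)=2fy$ because $y^2=0$. Thus $h=\rho(v)\in k[z][[f]]$ satisfies
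$$
z\,\partial h/\partial f+2fh=0 .
$$
If $h\ne0$, divide it by the largest possible power of $z$ and reduce the equation modulo $z$. This gives $2fh_1=0$ for a non-zero $h_1\in k[[f]]$, which is impossible. So $h=0$. The constant term of $h$ is $Uv(1)$, and hence $Uv=0$. □

### 4.3 Actions of dg-groups

**4.3.1. Theorem.** *Let $G=\operatorname{Spec}\mathscr H$ be an affine dg-group, with $\mathscr H$ of countable dimension. Conditions 1–5 of the introduction are equivalent. If $\mathrm H^*(\mathscr H)$ is finitely generated, they are equivalent to condition 6.*

*Proof.* The last assertion follows from the first and Corollary 3.2.2. Clearly 1 implies 2 and 3.

*5 implies 1.* Let $S$ be as in condition 5. The evaluation map $\pi\colon S\otimes S^\vee\to k$ is surjective on $\mathrm H^0$, and $\pi\otimes\beta^n=0$ for some $n$.

Let $G$ act on $\operatorname{Spec}A$. In either version, the map from the action groupoid to $G$ induces an exact symmetric monoidal functor between the homotopy limits. On strict comodules it is $A\otimes_k-$. It takes $k\to\mathscr H$ to $A\to C$, and hence $\beta$ to $\beta$. So $A\otimes\pi$ satisfies (N), and Theorem 4.1.1 applies.

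*3 implies 5.* Theorem 4.1.1 gives a map $\pi\colon P\to k$ with $P$ finite, $U\pi\ne0$ and $\pi\otimes\beta^n=0$. By Lemma 3.1.2, $S(P)$ is nilpotent.

*2 implies 5.* Suppose that 5 fails. Write $S_n=S(P_n)$, and let $N_n$ be the exponent in its definition. The comodule $S_n^{\otimes3}$ is not nilpotent. By Lemma 2.3.2, applied to the identity of $S_n$, there is an index $j(n)$ with
$$
S_n\otimes\beta_{j(n)}^{\,nN_n}\ne0 .
$$
Let $c$ be the morphism with components $c_n=\gamma_{j(n)}^n$ given by Lemma 2.1.2. By assumption, its fibre is isomorphic to a strict comodule. Since $Uc=0$, this comodule has a cocycle mapping to $1\in k$.

Lemma 2.3.1 now yields an $n$ and a morphism $\pi\colon P_n\to\mathbf 1$ of $\widehat{\mathcal C}$ with $U\pi\ne0$ and $c\pi=0$. In particular $c_n\pi=0$, that is, $\pi\otimes\beta_{j(n)}^n=0$. By Lemma 3.1.2, this contradicts the choice of $j(n)$.

*5 implies 4.* The object $S^\vee$ is compact by (c).

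*4 implies 5.* Let $B\ne0$ be compact. Since $R$ preserves sums, $UB$ is compact, and so $B$ is dualizable. There is an $n$ with $B\otimes\beta_j^n=0$ for all $j$. Otherwise, Lemma 2.1.2 applied to suitable morphisms $B\otimes\gamma_{j(n)}^n$ would give a morphism from $B$ to a direct sum with infinitely many non-zero components. By Lemma 2.3.2, $B^{\otimes3}$ is nilpotent.

The object $Y=B^{\otimes3}\otimes(B^{\otimes3})^\vee$ is then nilpotent, so it is isomorphic to a strict comodule by Lemma 2.2.1. Its evaluation map to $\mathbf 1$ is surjective on $\mathrm H^0$. Lemma 2.3.1 gives a composite $\pi\colon P_j\to Y\to\mathbf 1$ with $U\pi\ne0$. By (b) and Lemma 3.1.2, $S(P_j)$ is nilpotent. □

**4.3.2. Remark.** The implications $6\Rightarrow5\Rightarrow1$ do not use countability, since one may replace the $V_j$ by all finite subcomodules of $\mathscr H$. Finite generation cannot be dropped, even in characteristic zero. Let $\mathscr H$ be an exterior algebra on countably many primitive generators of degree $-1$, with zero differential. The Künneth argument of Proposition 3.2.1 applies with $D_i=\Lambda[\xi_i]$, and it shows that condition 5 fails.
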